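\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{sectsty}
\usepackage{tikz}
\usepackage{hyperref}

\allsectionsfont{\normalfont\sffamily\bfseries}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}

\newcommand{\mypar}[1]{\smallskip\noindent{\sffamily\bfseries #1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\len}{\operatorname{len}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{\sffamily\bfseries Approximating the Continuous Fr\'echet Distance\\ by Comparing Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The Fr\'echet distance measures how closely two curves can be traversed together.
Van der Horst, van Kreveld, Ophelders and Speckmann (SODA, 2023) showed that for polygonal curves in $\R^d$ with $m\le n$ vertices, constant $d$ and any $\alpha\in[1,n]$, an $O(\alpha)$-approximation can be computed in $O((n+mn/\alpha)\log^3 n)$ time.
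Their proof relies on signatures and on data structures for curve simplification, and a later proof relies on truncated smoothings.
We give a short, self-contained proof that uses little more than the triangle inequality.
It shows that each vertex of one curve can be matched only inside a window of small arc length on the other curve, and it runs the classical decision algorithm inside these windows.
The result is a deterministic $10\alpha$-approximation in $O((n+mn/\alpha)\log\log n)$ time.
\end{abstract}

\section{Introduction}

Many tasks in the analysis of trajectories and time series come down to comparing two curves.
The Fr\'echet distance does this by traversing both curves without backtracking, while keeping the two moving points as close together as possible.
For polygonal curves with $m\le n$ vertices, Alt and Godau~\cite{AG95} decide whether the distance is at most a given threshold in $O(mn)$ time, and compute it in $O(mn\log n)$ time.
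Conditional lower bounds exclude strongly subquadratic exact algorithms~\cite{B14}, and even such algorithms with an approximation factor below~$3$~\cite{BOS19}.

One can, however, trade accuracy for time.
For the discrete Fr\'echet distance, this was done by Bringmann and Mulzer~\cite{BM16} and by Chan and Rahmati~\cite{CR18}.
For the continuous distance, Colombe and Fox~\cite{CF21} obtained an $O(\alpha)$-approximation in $O((n^3/\alpha^2)\log n)$ time for $\alpha\in[\sqrt n,n]$.
Van der Horst, van Kreveld, Ophelders and Speckmann~\cite{HKOS23} lowered the time to $O((n+mn/\alpha)\log^3 n)$ and extended the range to all $\alpha\in[1,n]$.
Theirs is the theorem that we reprove.

The simplest earlier proof of this tradeoff that we know of is by truncated smoothing~\cite{HO24,HKOS24}, and gives $O((n^2/\alpha)\log n)$ time for two curves with $n$ vertices.
It smooths every coordinate of both curves, proves that smoothing does not increase the distance, and finds an amount of smoothing that leaves few short edges.
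It then confines the reachable free space to a band of blocks, each formed by two monotone subcurves, and develops an algorithm for crossing the ortho-convex free space of a block.
Finally, it invokes the reduction of Colombe and Fox from approximation to decision.

More recent work achieves constant factors.
Cheng, Huang and Zhang~\cite{CHZ25} were the first to do so in strongly subquadratic time.
Liu and Wang~\cite{LW26} reduced the factor to $5+\eps$, and van der Horst and Ophelders~\cite{HO26} reduced it to $3+\eps$ in $\tilde O(nm^{2/3})$ time.
Huang, Wang and Zhang~\cite{HWZ26} obtain a constant factor in $O(n^{1+\eps})$ time.
These algorithms are stronger than the tradeoff for most values of $\alpha$, but they need substantially more machinery.
Blank~\cite{Bl26} gives a simple $(3+\eps)$-approximation in $\tilde O(n+m^2)$ time, which is subquadratic when the curves are of very different complexity.

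\mypar{Results.}
We compute a $10\alpha$-approximation in $O((n+mn/\alpha)\log\log n)$ time, for any $\alpha\in[1,n]$ and constant dimension (Theorem~\ref{thm:main}).
This implies the theorem of~\cite{HKOS23} in full.
Our main contribution is the proof, which replaces the structural analysis of~\cite{HKOS23,HO24,HKOS24} by one comparison of lengths (Lemma~\ref{lem:window}).
It never looks at individual coordinates, and the only data structures are arrays.
Beyond the standard properties of the Fr\'echet distance recalled in Section~\ref{sec:prelim}, everything is proved here.

Section~\ref{sec:outline} gives an outline and credits the ingredients that we borrow.
Section~\ref{sec:algorithm} contains the algorithm and its analysis.
Section~\ref{sec:propagation} spells out, for completeness, the form of Alt and Godau's algorithm that we use.

\subsection{Preliminaries}\label{sec:prelim}

\mypar{Polygonal curves.}
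We measure distances and lengths in a norm $\norm{\cdot}$ on $\R^d$, either the $L_\infty$ norm as in~\cite{HKOS23} or the Euclidean norm.
We use the real RAM, with square roots in the Euclidean case.
As $d$ is constant, evaluating the norm and intersecting a segment with a ball take constant time.

A \emph{curve} $A$ is a continuous piecewise-affine map from an interval $[0,a]$ to $\R^d$.
We write $\len(A)$ for its length and $A[0,t]$ for its restriction to $[0,t]$.
The input curves $P$ and $Q$ have $m$ and $n$ vertices.
We delete repeated consecutive vertices.
If a curve is then a single point, the Fr\'echet distance is the largest distance from that point to a vertex of the other curve.
So, exchanging the curves if necessary, we assume $2\le m\le n$.

\emph{Both input curves are parameterized by arc length.}
Hence they are $1$-Lipschitz, and $\len(P[0,x])=x$ and $\len(Q[0,y])=y$.
Their vertices are at parameters $0=x_1<\dots<x_m$ and $0=y_1<\dots<y_n$, and we write $q_j=Q(y_j)$.

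\mypar{Fr\'echet distance.}
Let $A$ and $B$ be curves with domains $[0,a]$ and $[0,b]$.
A \emph{matching} is a continuous path from $(0,0)$ to $(a,b)$ that is non-decreasing in both coordinates.
It is a \emph{$\delta$-matching} if $\norm{A(x)-B(y)}\le\delta$ for all its points $(x,y)$.
The \emph{Fr\'echet distance} $d_F(A,B)$ is the least $\delta$ for which a $\delta$-matching exists.
This minimum is attained, does not depend on the parameterizations, and satisfies the triangle inequality~\cite{AG95}.
If $(x,y)$ lies on a $\delta$-matching, then $d_F(A[0,x],B[0,y])\le\delta$.
Since the norm of an affine function is convex, we also have the following.

\begin{observation}\label{obs:convex}
If $A$ and $B$ are both affine on an interval, then the maximum of $\norm{A(t)-B(t)}$ over that interval is attained at an endpoint.
In particular, two curves with equally many vertices have Fr\'echet distance at most $\delta$ if corresponding vertices are within distance $\delta$.
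\end{observation}

\mypar{Free space diagram.}
The vertex parameters of $A$ and $B$ cut $[0,a]\times[0,b]$ into a grid of closed rectangles, called \emph{cells}.
A \emph{row} consists of the cells that belong to one edge of $B$.
A point $(x,y)$ is \emph{$\delta$-free} if $\norm{A(x)-B(y)}\le\delta$.
Within a cell, the $\delta$-free points form a convex set.

\subsection{Algorithmic outline}\label{sec:outline}

Fix a threshold $\delta>0$.
If we move every vertex of $P$ by $O(\delta)$, its length changes by only $O(m\delta)$.
So all prefixes of $P$ that are within distance $\delta$ of a given prefix of $Q$ have the same length, up to $O(m\delta)$.
In other words, each vertex of $Q$ can be matched only inside a \emph{window} of length $O(m\delta)$ on $P$.
A greedy scan locates all the windows.

Next we drop vertices of $P$ until the remaining ones are $\alpha\delta$ apart in arc length.
This moves $P$ by $O(\alpha\delta)$ and leaves $O(1+m/\alpha)$ vertices in each window.
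It follows that a $\delta$-matching can touch only $O(n+mn/\alpha)$ cells of the coarser grid, and we search just those; see Figure~\ref{fig:windows}.
It matters that the windows are computed \emph{before} simplifying: their length then scales with $\delta$, while the spacing of the vertices scales with $\alpha\delta$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=1cm,y=0.8cm]
\fill[green!20] (0,0) rectangle (3.4,1);
\fill[green!20] (0.8,1) rectangle (5.2,2);
\fill[green!20] (2.5,2) rectangle (9,3);
\fill[green!20] (6,3) rectangle (10,4);
\foreach \s in {0.8,1.7,2.5,3.4,5.2,6,6.9,7.7,9} \draw[gray!60] (\s,0)--(\s,4);
\foreach \r in {1,2,3} \draw[gray!60] (0,\r)--(10,\r);
\draw (0,0) rectangle (10,4);
\foreach \u/\v/\r in {0/2/0,1.2/3.2/1,3/5/2,6.4/8.4/3,8.4/10/4}{
  \draw[blue,line width=2pt] (\u,\r)--(\v,\r);
  \fill[blue] (\u,\r) circle[radius=2.5pt];
}
\draw[purple,thick] (0,0)--(2.1,1)--(4.2,2)--(7.3,3)--(10,4);
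\node[below] at (5,0) {arc length along $P$};
\node[left] at (0,2) {$y_j$};
\node[left] at (0,3) {$y_{j+1}$};
\end{tikzpicture}
\caption{A schematic view of the decision algorithm.
Every $\delta$-matching (purple) passes through the windows (blue), so it touches only active cells (green).
The vertical lines are the vertices of $P$ that survive simplification.}
\label{fig:windows}
\end{figure}

Several ingredients are known.
That the Fr\'echet distance controls differences in length was shown, in terms of total curvature, by Cohen-Steiner and Edelsbrunner~\cite{CE07} and by Fasy~\cite{F11}; Lemma~\ref{lem:length} is an elementary polygonal counterpart.
Blank~\cite{Bl26} uses a greedy scan for earliest close points to simplify one curve with the help of the other.
Simplifying and then visiting only the relevant cells is the method of Driemel, Har-Peled and Wenk~\cite{DHW12}, and simplification by arc length also appears in~\cite{CHUR26}.
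Restricting a dynamic program to a band is classical for edit distance~\cite{U85}, and a band of monotone blocks is central to~\cite{HO24,HKOS24}.
Starting a binary search from a rough length-based estimate, as we do in Section~\ref{sec:search}, appears in~\cite{HO26}.
What we have not found in earlier work is that arc length alone yields a band narrow enough for the tradeoff.

\section{The algorithm}\label{sec:algorithm}

In the first two subsections, $\delta>0$ and $\alpha\in[1,n]$ are given.
The third subsection searches over $\delta$.

\subsection{Short windows}

\begin{lemma}\label{lem:length}
If $A$ has at most $k$ vertices and $d_F(A,B)\le\delta$, then $\len(A)\le\len(B)+2(k-1)\delta$.
\end{lemma}
\begin{proof}
A $\delta$-matching pairs the vertices $u_1,u_2,\dots$ of $A$ with points $v_1,v_2,\dots$ that occur in this order along $B$.
We have $\norm{u_{i+1}-u_i}\le\norm{v_{i+1}-v_i}+2\delta$.
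Sum over the at most $k-1$ edges of $A$, and note that $\sum_i\norm{v_{i+1}-v_i}\le\len(B)$.
\end{proof}

\begin{definition}[Anchors]
Let $a_0=0$.
For $j=1,\dots,n$, the \emph{anchor} $a_j$ is the least $x\in[a_{j-1},x_m]$ with $\norm{P(x)-q_j}\le\delta$, if there is one.
\end{definition}

One scan along $P$ computes all anchors, or finds that one does not exist.
Each step intersects the rest of the current edge with the ball of radius $\delta$ around $q_j$, and either finds $a_j$ or moves on to the next edge.
The scan therefore takes $O(m+n)$ time.
The next lemma is the heart of the proof.

\begin{lemma}\label{lem:window}
Let $\pi$ be a $\delta$-matching between $P$ and $Q$.
Then all anchors exist, and every point $(x,y_j)$ on $\pi$ satisfies
\[
a_j\;\le\; x\;\le\; a_j+4m\delta .
\]
\end{lemma}
\begin{proof}
We prove existence and the lower bound by induction on $j$.
Let $(x,y_j)$ be on $\pi$.
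We have $x\ge a_{j-1}$: this is trivial for $j=1$, and for $j>1$ it holds because $\pi$ has an earlier point at height $y_{j-1}$.
Also $\norm{P(x)-q_j}\le\delta$.
So $a_j$ exists and $a_j\le x$.

For the upper bound, let $R$ be the curve with vertices $P(a_1),\dots,P(a_j)$.
These points occur in order along $P[0,a_j]$, so $\len(R)\le a_j$.
Observation~\ref{obs:convex} gives $d_F(R,Q[0,y_j])\le\delta$, and $\pi$ gives $d_F(P[0,x],Q[0,y_j])\le\delta$.
Hence $d_F(P[0,x],R)\le2\delta$.
As $P[0,x]$ has at most $m$ vertices, Lemma~\ref{lem:length} yields
\[
x=\len(P[0,x])\le\len(R)+4m\delta\le a_j+4m\delta.\qedhere
\]
\end{proof}

\subsection{The decision algorithm}

We simplify $P$ in one pass over $x_1,\dots,x_m$.
Keep $x_1$ and $x_m$, and keep any other $x_i$ exactly if it exceeds the previously kept value by at least $\alpha\delta$.
Call the kept values $s_1<\dots<s_k$.
All gaps $s_{i+1}-s_i$, except possibly the last, are at least $\alpha\delta$.
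Let $\tilde P$ be the curve, on the same domain as $P$, that agrees with $P$ at every $s_i$ and is affine in between.

\begin{lemma}\label{lem:simplify}
We have $\norm{P(x)-\tilde P(x)}\le2\alpha\delta$ for all $x\in[0,x_m]$.
\end{lemma}
\begin{proof}
By Observation~\ref{obs:convex}, it suffices to check $x=x_i$.
There is a kept value $s$ with $0\le x_i-s<\alpha\delta$.
The two curves agree at $s$, and both are $1$-Lipschitz, because a chord is no longer than its arc.
So they differ by at most $2\alpha\delta$ at $x_i$.
\end{proof}

We use the algorithm of Alt and Godau in the following form, which is verified in Section~\ref{sec:propagation}.

\begin{lemma}\label{lem:propagate}
Let $\eps\ge0$, and let $S$ be a set of cells of two curves, given as one non-empty range of consecutive cells in each row.
There is an $O(|S|)$-time test that accepts if some $\eps$-matching touches only cells of $S$, and rejects if there is no $\eps$-matching at all.
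\end{lemma}

\begin{theorem}\label{thm:decision}
In $O(n+mn/\alpha)$ time, we can correctly report either that $d_F(P,Q)\le5\alpha\delta$ or that $d_F(P,Q)>\delta$.
\end{theorem}
\begin{proof}
Compute the anchors.
If one does not exist, then $d_F(P,Q)>\delta$ by Lemma~\ref{lem:window}.
Otherwise compute $\tilde P$, and call the cell $[s_i,s_{i+1}]\times[y_j,y_{j+1}]$ of $\tilde P$ and $Q$ \emph{active} if $[s_i,s_{i+1}]$ intersects
\[
W_j=[a_j,\;a_{j+1}+4m\delta].
\]
Apply Lemma~\ref{lem:propagate} to $\tilde P$, $Q$ and the active cells, with $\eps=\delta+2\alpha\delta$.
Report $d_F(P,Q)\le5\alpha\delta$ if the test accepts, and $d_F(P,Q)>\delta$ if it rejects.

\emph{Correctness.}
If the test accepts, then $d_F(\tilde P,Q)\le\eps$, so $d_F(P,Q)\le\eps+2\alpha\delta\le5\alpha\delta$ by Lemma~\ref{lem:simplify}.
Now suppose that $P$ and $Q$ have a $\delta$-matching $\pi$.
By Lemma~\ref{lem:simplify}, the same path is an $\eps$-matching between $\tilde P$ and $Q$.
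A point $(x,y)$ of $\pi$ with $y_j\le y\le y_{j+1}$ lies between a point of $\pi$ at height $y_j$ and one at height $y_{j+1}$, so $x\in W_j$ by Lemma~\ref{lem:window}.
Thus $\pi$ touches only active cells, and the test accepts.

\emph{Running time.}
The number of active cells in row $j$ is at most one more than the number of values $s_i$ in
\[
W_j=[a_j,a_{j+1})\;\cup\;[a_{j+1},\,a_{j+1}+4m\delta].
\]
The half-open intervals of different rows are disjoint, so together they contain at most $m$ values.
Each closed interval has length $4m\delta$, so it contains at most $4m/\alpha+2$ values.
In total, at most $m+n(4m/\alpha+3)$ cells are active.
Both endpoints of $W_j$ are non-decreasing in $j$, so two pointers moving forward through $s_1,\dots,s_k$ find the ranges of active cells in $O(m+n)$ time.
\end{proof}

\subsection{Searching for the distance}\label{sec:search}

To start the search, we traverse both curves at unit speed.
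Extend $P$ and $Q$ to $[0,\infty)$ by letting each wait at its last vertex, and set $U=\max_t\norm{P(t)-Q(t)}$.
By Observation~\ref{obs:convex}, the maximum is attained at some $x_i$ or $y_j$.
Merging these two sorted lists therefore gives $U$ in $O(n)$ time.

\begin{lemma}\label{lem:estimate}
We have $U/(2n)\le d_F(P,Q)\le U$.
\end{lemma}
\begin{proof}
The path $t\mapsto(\min\{t,x_m\},\min\{t,y_n\})$ is a $U$-matching, which proves the upper bound.
For the lower bound, let $\delta=d_F(P,Q)$, and let $U$ be attained at $t\le\max\{x_m,y_n\}$.
Say $t\le x_m$; the case $t\le y_n$ is symmetric.
Take a point $(t,y)$ on a $\delta$-matching.
Applying Lemma~\ref{lem:length} to $P[0,t]$ and $Q[0,y]$ in both orders gives $|t-y|\le2(n-1)\delta$.
Hence
\[
U\le\norm{P(t)-Q(y)}+\norm{Q(y)-Q(t)}\le\delta+|t-y|\le2n\delta.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
Let $P$ and $Q$ be polygonal curves in $\R^d$ with $m\le n$ vertices, where $d$ is constant, and let $\alpha\in[1,n]$.
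In $O((n+mn/\alpha)\log\log n)$ time, we can deterministically compute a value $D$ with
\[
d_F(P,Q)\le D\le10\alpha\cdot d_F(P,Q).
\]
\end{theorem}
\begin{proof}
If $U=0$, return $0$.
Otherwise let $\delta_i=U/2^i$.
We maintain integers $i<i'$ such that
\[
\delta_{i'}\le d_F(P,Q)\le5\alpha\delta_i .
\]
By Lemma~\ref{lem:estimate}, we may start with $i=0$ and $i'=\lceil\log_2(2n)\rceil$.
While $i'>i+1$, let $h=\lfloor(i+i')/2\rfloor$ and apply Theorem~\ref{thm:decision} with $\delta=\delta_h$.
Its report allows us to replace either $i$ or $i'$ by $h$.
After $O(\log\log n)$ rounds we have $i'=i+1$, and we return $D=5\alpha\delta_i=10\alpha\delta_{i'}$.
\end{proof}

\section{Propagating reachability through selected cells}\label{sec:propagation}

This section contains nothing new.
It is the dynamic program of Alt and Godau~\cite{AG95}, with the cells outside $S$ skipped.
Say that a point \emph{dominates} another if it is at least as large in both coordinates.

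\begin{proof}[Proof of Lemma~\ref{lem:propagate}]
Process the cells of $S$ row by row from the bottom, and from left to right within a row.
The \emph{entrances} of a cell are the exits on the right side of its left neighbor and on the top side of its lower neighbor; cells outside $S$ have no exits.
The bottom-left cell has the entrance $(0,0)$ if that point is $\eps$-free.
The \emph{exits} of a cell are the $\eps$-free points on its top and right sides that dominate one of its entrances.
On the top side, these are the points of the free interval that are not left of the leftmost entrance, and the right side is symmetric.
So the exits form two intervals, and with each row stored in an array we compute them in constant time per cell.
Accept if the top-right corner of the diagram is an exit.

By convexity, the segment from an entrance of a cell to an exit that dominates it is $\eps$-free.
By induction, every exit is reached from $(0,0)$ by a non-decreasing $\eps$-free path.
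So the test accepts only if an $\eps$-matching exists.

Conversely, let $\pi$ be an $\eps$-matching that touches only cells of $S$.
It contains an entrance of the bottom-left cell.
Whenever $\pi$ contains an entrance of a cell $C$, its last point $z$ in $C$ is an exit of $C$.
Either $z$ is the top-right corner of the diagram, or it lies on a side that $C$ shares with its right or upper neighbor.
In the latter case $\pi$ touches that neighbor, so the neighbor is in $S$ and has $z$ as an entrance.
Repeating this argument leads to the top-right corner, so the test accepts.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG95}
H.~Alt and M.~Godau.
Computing the Fr\'echet distance between two polygonal curves.
\emph{International Journal of Computational Geometry \& Applications}, 5:75--91, 1995.

\bibitem{Bl26}
L.~Blank.
Fr\'echet distance in the imbalanced case.
In \emph{Proc.\ SoCG}, 2026. arXiv:2602.09551.

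\bibitem{B14}
K.~Bringmann.
Why walking the dog takes time: Fr\'echet distance has no strongly subquadratic algorithms unless SETH fails.
In \emph{Proc.\ FOCS}, 2014.

\bibitem{BM16}
K.~Bringmann and W.~Mulzer.
Approximability of the discrete Fr\'echet distance.
\emph{Journal of Computational Geometry}, 7(2):46--76, 2016.

\bibitem{BOS19}
K.~Buchin, T.~Ophelders, and B.~Speckmann.
SETH says: Weak Fr\'echet distance is faster, but only if it is continuous and in one dimension.
In \emph{Proc.\ SODA}, 2019.

\bibitem{CR18}
T.~M.~Chan and Z.~Rahmati.
An improved approximation algorithm for the discrete Fr\'echet distance.
\emph{Information Processing Letters}, 138:72--74, 2018.

\bibitem{CHZ25}
S.-W.~Cheng, H.~Huang, and S.~Zhang.
Constant approximation of Fr\'echet distance in strongly subquadratic time.
In \emph{Proc.\ STOC}, 2025. arXiv:2503.12746.

\bibitem{CE07}
D.~Cohen-Steiner and H.~Edelsbrunner.
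Inequalities for the curvature of curves and surfaces.
\emph{Foundations of Computational Mathematics}, 7(4):391--404, 2007.

\bibitem{CF21}
C.~Colombe and K.~Fox.
Approximating the (continuous) Fr\'echet distance.
In \emph{Proc.\ SoCG}, 2021. arXiv:2007.07994.

\bibitem{CHUR26}
J.~Conradi, I.~van der Hoog, F.~Uldahl, and E.~Rotenberg.
Tight Fr\'echet bounds for $\lambda$-low density curves.
arXiv:2604.24135, 2026.

\bibitem{DHW12}
A.~Driemel, S.~Har-Peled, and C.~Wenk.
Approximating the Fr\'echet distance for realistic curves in near linear time.
\emph{Discrete \& Computational Geometry}, 48(1):94--127, 2012.

\bibitem{F11}
B.~T.~Fasy.
The difference in length of curves in $\R^n$.
\emph{Acta Scientiarum Mathematicarum (Szeged)}, 77(1--2):359--367, 2011.

\bibitem{HKOS23}
T.~van der Horst, M.~van Kreveld, T.~Ophelders, and B.~Speckmann.
A subquadratic $n^\eps$-approximation for the continuous Fr\'echet distance.
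In \emph{Proc.\ SODA}, 2023. arXiv:2208.12721.

\bibitem{HKOS24}
T.~van der Horst, M.~van Kreveld, T.~Ophelders, and B.~Speckmann.
Faster Fr\'echet distance approximation through truncated smoothing.
arXiv:2401.14815. Full version of~\cite{HKOS23} and~\cite{HO24}.

\bibitem{HO24}
T.~van der Horst and T.~Ophelders.
Faster Fr\'echet distance approximation through truncated smoothing.
In \emph{Proc.\ SoCG}, 2024.

\bibitem{HO26}
T.~van der Horst and T.~Ophelders.
A strongly-subquadratic $(3+\eps)$-approximation for the Fr\'echet distance for paths in metric spaces.
arXiv:2607.08893, 2026.

\bibitem{HWZ26}
H.~Huang, Z.~Wang, and S.~Zhang.
Constant approximation of Fr\'echet distance in near-linear time.
arXiv:2611.00240, 2026.

\bibitem{LW26}
L.~Liu and J.~Wang.
$(5+\epsilon)$-approximation of Fr\'echet distance in strongly subquadratic time.
arXiv:2607.06864, 2026.

\bibitem{U85}
E.~Ukkonen.
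Algorithms for approximate string matching.
\emph{Information and Control}, 64:100--118, 1985.

\end{thebibliography}

\end{document}
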